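# Fusions of Modal Logics over Intuitionistic and Intermediate Bases: The Transfer Theorems Characterize Classical Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fusion of two modal logics puts their axioms together and adds no interaction between their modalities. Over classical logic, fusion preserves consistency, Kripke completeness, the finite model property, local and global decidability, and Craig interpolation. We determine over which superintuitionistic logics these six transfer theorems hold. Each of them fails over every non-classical base that itself has the property in question, and in particular over intuitionistic logic. For example, there are two unimodal, finitely axiomatizable logics with the finite model property, both conservative over intuitionistic logic, whose fusion is undecidable. One of them is intuitionistic logic with the universal modality. The failure also occurs among logics already in use: Gödel temporal logic is PSpace-complete and the linear Kuznetsov–Muravitsky logic is coNP-complete, but their fusion is undecidable. On the positive side, adding a box with no axioms beyond normality always preserves decidability.

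**Keywords:** Craig interpolation · Decidability · Fusion · Intuitionistic modal logic · Kripke completeness · Transfer theorem

## 1. Introduction

### 1.1. Fusions and Transfer Theorems

The *fusion* $L_1\otimes L_2$ of two normal modal logics with disjoint sets of modalities is the least normal logic containing both. Thomason [24] proved that the fusion of consistent classical modal logics is conservative over its components. Kracht and Wolter [21] and Fine and Schurz [11] proved that fusion preserves Kripke completeness and the finite model property (fmp). Wolter [26] proved, without assuming completeness, that it preserves decidability and Craig interpolation. Decidability of global consequence is preserved as well (see [13, Chapter 4]).

These *transfer theorems* allow many multi-modal logics to be studied one modality at a time. They have been extended to non-normal modalities, by Baader, Ghilardi and Tinelli [2] for global decidability and by Ghilardi and Gianola [15] for interpolation.

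### 1.2. Beyond the Boolean Base

The components of a classical fusion share only the Boolean connectives. The general combination theorems of [2, 15] allow a richer shared part, but under algebraic hypotheses on it and on its relation to the components. Recently, Kontchakov, Shkatov and Wolter [19] studied fusions with a shared $\mathsf{S5}$ modality, addressing a problem from [2]. They gave a sufficient condition for transfer, showed that transfer fails for one-variable first-order modal logics with equality, and asked what happens for other shared modalities.

Intuitionistic modal logics [6, 12, 27] are a basic case of a richer shared part, since intuitionistic implication hides an $\mathsf{S4}$ modality. Modal logics over intermediate logics are another. They include temporal here-and-there [3], Gödel temporal logic [1] and the logic of the "later" modality [9]. To our knowledge, it has been open whether the transfer theorems hold over intuitionistic logic, or over any non-classical intermediate logic. This is the problem we settle.

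### 1.3. Contributions

We obtain the following results.

(1) Let $\Lambda$ be a consistent superintuitionistic logic that has one of the six properties above. That property transfers to fusions of modal logics over $\Lambda$ if and only if $\Lambda$ is classical logic (Theorem 6.1).

(2) Decidability, the fmp and Kripke completeness fail to transfer even when one component is $\Lambda$ with the universal modality and the fusion is conservative over both components (Theorem 3.7). For decidability, both components can be unimodal.

(3) A fusion can be undecidable although both components are *globally* decidable (Theorem 4.4). This remains true for logics with Fischer Servi diamonds (Remark 4.5). The fusion of Gödel temporal logic with the linear Kuznetsov–Muravitsky logic is undecidable (Theorem 4.6).

(4) Decidability does transfer when one component is the minimal normal logic over $\Lambda$ (Proposition 6.3).

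The classical proofs glue models of the two components at single points. Over a non-classical base, arbitrarily many points can lie below one maximal point, even if each of them sees only a two-element chain. Such a set of points is common to both components. One component can therefore inspect, count or bound a structure built by the other.

The closest earlier work is [19], and our results differ from it in three ways. First, our logics are propositional and share no modality or quantifier. Second, we cover every non-classical base. Third, we also refute the transfer of consistency and interpolation.

Several ingredients are borrowed. Counting with a non-rigid name, used in Section 4, comes from [10, 17] and is also used in [19]. Our treatment of the universal modality follows Goranko and Passy [16]. That adding this modality can destroy good properties of classical logics is known from [18, 20, 25], and the logic in Lemma 3.5 is due to Hemaspaandra [18].

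### 1.4. Paper Organization

Section 2 fixes notation and gives two general constructions. Section 3 treats Kripke completeness, the fmp and decidability. Section 4 treats global decidability and Gödel temporal logic, and Section 5 treats interpolation and consistency. Section 6 proves the characterization and the positive result. Section 7 lists remaining questions.

## 2. Preliminaries

We recall logics and their semantics (Section 2.1) and the universal modality (Section 2.2). We then show how to change the base of a logic without losing its good properties (Section 2.3).

### 2.1. Logics, Algebras and Frames

Formulas are built from variables and $\bot$ using $\land,\lor,\to$ and a finite set of *boxes*. We define $\neg$, $\top$ and $\leftrightarrow$ as usual. A *logic* is a set of formulas that contains intuitionistic logic $\mathsf{IPC}$ and $\Box(p\to q)\to(\Box p\to\Box q)$ for each box, and is closed under substitution, modus ponens and necessitation. We write $L\oplus\Gamma$ for the least logic containing $L\cup\Gamma$. A logic is *classical* if it contains $p\lor\neg p$.

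A logic without boxes is *superintuitionistic*. The *base* of $L$ is its set of box-free theorems, and $L$ is *over $\Lambda$* if its base is exactly $\Lambda$.

An *algebra* is a Heyting algebra with, for each box, an operation preserving $\land$ and $1$. An *$L$-algebra* is one that validates $L$. We write $\gamma\vdash_L\varphi$ if every valuation in an $L$-algebra with $\gamma=1$ has $\varphi=1$. We call $L$ *globally decidable* if $\vdash_L$ is decidable. An element $a$ is *open* if $a\le\Box a$ for every box.

A *frame* is a poset $(W,\le)$ with, for each box, a relation $R$ such that ${\le}\circ R\circ{\le}\subseteq R$. Its algebra $\mathrm{Up}(W)$ consists of the upsets, with $\Box a=\{x\mid R(x)\subseteq a\}$. A logic is *Kripke complete* (has the *fmp*) if it is the logic of a class of frames (finite frames).

We use the following standard facts [8, 27].

- **(A1)** Both $L$ and $\vdash_L$ are determined by the subdirectly irreducible (s.i.) $L$-algebras. Moreover, $\gamma\vdash_L\varphi$ iff $\Box^{\le k}\gamma\to\varphi\in L$ for some $k$. Here $\Box^{\le k}\gamma$ is the conjunction of all formulas obtained by prefixing $\gamma$ with at most $k$ boxes.
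- **(A2)** Congruences correspond to filters closed under the boxes. So an open element $a$ gives a quotient $A/a$, in which $b$ becomes $1$ iff $a\le b$. In an s.i. algebra, if $a$ and $b$ are open and $a\lor b=1$, then $a=1$ or $b=1$.
- **(A3)** Every finite algebra is the algebra of a finite frame. A finitely axiomatizable logic with the fmp is decidable.

Let $\mathsf{CPC}$ be classical logic, and let $\mathsf{HT}$ be the logic of the chain $\mathbf 3=\{0,\frac12,1\}$. The s.i. $\mathsf{HT}$-algebras are $\mathbf 2$ and $\mathbf 3$, and $\neg p\lor\neg\neg p\in\mathsf{HT}$. Every consistent superintuitionistic logic other than $\mathsf{CPC}$ is contained in $\mathsf{HT}$ [8].

A logic $L$ has the *Craig interpolation property (CIP)* if, whenever $\varphi\to\psi\in L$, there is a formula $\chi$ in the shared variables with $\varphi\to\chi\in L$ and $\chi\to\psi\in L$. The interpolant may use any boxes of $L$.

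**Definition 2.1 (Fusion and Transfer).** For logics $L_1,L_2$ with disjoint sets of boxes, the *fusion* $L_1\otimes L_2$ is the least logic containing both. A property *transfers over $\Lambda$* if $L_1\otimes L_2$ has it whenever $L_1$ and $L_2$ are logics over $\Lambda$ that have it.

The algebras of $L_1\otimes L_2$ are those whose two reducts are an $L_1$-algebra and an $L_2$-algebra. Until the end of Section 5, **$\Lambda$ is a consistent superintuitionistic logic other than $\mathsf{CPC}$**, so $\Lambda\subseteq\mathsf{HT}$.

### 2.2. The Universal Modality

**Definition 2.2 (Universal Modality).** The logic $L^u$ extends $L$ by a new box $\mathsf U$ and the axioms
$$\mathsf Up\to p,\qquad \mathsf Up\to\mathsf{UU}p,\qquad \mathsf Up\lor\mathsf U\neg\mathsf Up,\qquad \mathsf Up\to\Box\mathsf Up\quad(\Box\text{ a box of }L).$$
For a non-trivial $L$-algebra $A$, let $A^u$ be its expansion with $\mathsf U1=1$ and $\mathsf Ua=0$ for $a\ne1$.

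The logic $\mathsf{IPC}^u$ is the box fragment of the system $\mathsf{WS5}$ [5].

**Lemma 2.3.** *Every $A^u$ is an $L^u$-algebra, and every s.i. $L^u$-algebra has this form. If $L$ is globally decidable, then so is $L^u$. The logic $\Lambda^u$ is over $\Lambda$, and it inherits finite axiomatizability, decidability, Kripke completeness and the fmp from $\Lambda$.*

*Proof.* The axioms clearly hold in $A^u$. In an s.i. $L^u$-algebra, $\mathsf Ua$ and $\mathsf U\neg\mathsf Ua$ are open and have join $1$. So $\mathsf Ua\in\{0,1\}$ by (A2), and $\mathsf Ua\le a$ gives the first claim. It follows that $\gamma\vdash_{L^u}\varphi$ iff $\mathsf U\gamma\to\varphi\in L^u$.

Let $S$ be a set of subformulas of $\varphi$ of the form $\mathsf U\psi$. For a subformula $\chi$, obtain $\chi_S$ by replacing each maximal $\mathsf U$-subformula by $\top$ if it is in $S$, and by $\bot$ otherwise. Let $\gamma_S=\bigwedge\{\psi_S\mid\mathsf U\psi\in S\}$. Let $\Delta_S$ consist of $\varphi_S$ and all $\psi_S$ such that $\mathsf U\psi$ is a subformula outside $S$. We claim that
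$$\varphi\notin L^u\iff\text{there is an }S\text{ with }\gamma_S\nvdash_L\delta\text{ for all }\delta\in\Delta_S.$$
From left to right, refute $\varphi$ in some $A^u$ and let $S$ contain the $\mathsf U$-subformulas with value $1$. Conversely, choose for each $\delta$ an $L$-algebra $A_\delta$ and a valuation with $\gamma_S=1$ and $\delta\ne1$. In $(\prod_\delta A_\delta)^u$, each subformula $\chi$ has the value of $\chi_S$, by induction on $\chi$. So $\varphi$ is refuted. This proves the claim, and with it global decidability.

For $L=\Lambda$ we have $\gamma\vdash_\Lambda\delta$ iff $\gamma\to\delta\in\Lambda$. If $\Lambda$ is Kripke complete (has the fmp), each $A_\delta$ can be taken to be the algebra of a (finite) frame, by restricting a countermodel to the upset where $\gamma_S$ holds. Then $(\prod_\delta A_\delta)^u$ is the algebra of the disjoint union of these frames, with the universal relation. The remaining claims are immediate. ∎

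### 2.3. Changing the Base

Most of our examples will first be built over $\mathsf{HT}$. The next construction moves them to $\Lambda$.

**Definition 2.4 (Padding).** Let $L$ be a logic whose base contains $\Lambda$, and let $\Box_1$ be a fixed box of $L$.

- If $\neg\Box_1\bot\in L$, put $e_L=\neg\Box_1\bot$ and $T=\Lambda\oplus\{\Box\bot\mid\Box\text{ a box of }L\}$.
- If $\neg\neg\Box_1\bot\in L$, put $e_L=\neg\neg\Box_1\bot$ and $T=\Lambda\oplus\{\Box p\leftrightarrow p\mid\Box\text{ a box of }L\}$.

In either case, the *padding* of $L$ is $L[\Lambda]=L\cap T$.

In both cases $e_L$ is variable-free, $e_L\in L$ and $\neg e_L\in T$.

**Lemma 2.5.** *The logic $L[\Lambda]$ is over $\Lambda$, and:*

1. *an $L[\Lambda]$-algebra in which $e_L=1$ is an $L$-algebra;*
2. *if $L$ and $\Lambda$ both have one of finite axiomatizability, Kripke completeness, the fmp, decidability, global decidability or the CIP, then so does $L[\Lambda]$.*

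*Proof.* The boxes of $T$ are definable without boxes, and every $\Lambda$-algebra and $\Lambda$-frame expands to one for $T$. So $T$ is over $\Lambda$ and inherits the listed properties. It follows that $L[\Lambda]$ is over $\Lambda$.

Write $e=e_L$. The following formulas lie in $L\cap T$, where $\alpha$ ranges over axioms of $L$ and $\beta$ over axioms of $T$:
$$e\lor\neg e,\qquad e\to\Box e,\qquad\neg e\to\Box\neg e,\qquad e\to\alpha,\qquad\neg e\to\beta.$$
An algebra $A$ validating them is isomorphic to $A/e\times A/\neg e$, the product of an $L$-algebra and a $T$-algebra. Hence they axiomatize $L[\Lambda]$, claim (1) holds, and $\vdash_{L[\Lambda]}$ is the intersection of $\vdash_L$ and $\vdash_T$.

Kripke completeness, the fmp and decidability are preserved by intersections. Finally, interpolants $\chi_L$ in $L$ and $\chi_T$ in $T$ give the interpolant $(e\land\chi_L)\lor(\neg e\land\chi_T)$ in $L[\Lambda]$. ∎

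## 3. Lifting Classical Modal Logics

We turn a classical modal logic $M$ into a logic $M^+$ with the same good properties (Section 3.1). Fusion with $\Lambda^u$ then exposes the global consequence relation of $M$ (Section 3.2), which can be badly behaved (Section 3.3).

### 3.1. The Lifting

**Definition 3.1 (Lifting).** Let $B$ be a Boolean algebra with boxes, possibly trivial, and let $m$ be its least element. The algebra $B^+$ is $B$ with a new least element $0$, where $\Box0=m$ for every box. For a classical logic $M$ with at least one box, $M^+$ is the logic of all $B^+$ such that $B$ is an $M$-algebra.

In $B^+$, implication between elements of $B$ is the Boolean one, and $\neg b=0$ for $b\in B$. Boolean homomorphisms $B\to\mathbf 2$ extend to Heyting homomorphisms $B^+\to\mathbf 3$, so $B^+$ validates $\mathsf{HT}$. The constant $c=\Box_1\bot$ has value $m$. Thus $\neg\neg c\in M^+$, and $M^+[\Lambda]$ is defined.

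**Example 3.2.** Let $B$ be the algebra of a classical frame $(W,R)$. Then $B^+$ is the algebra of the frame obtained by placing one new point $t$ above all points of $W$, with relation $R\cup(W\times\{t\})$. The constant $c$ holds only at $t$. Thus all of $W$ lies in one connected component of the order.

For a classical formula $\theta$, obtain $\theta^*$ by replacing each variable $p$ by $p\lor c$ and $\bot$ by $c$. Suppose an algebra $A$ validates $p\lor(p\to c)$ and $\Box\bot\leftrightarrow c$ for all boxes. Then the interval $A_c=[c,1]$ is a Boolean algebra closed under the boxes. The value of $\theta^*$ in $A$ is the value of $\theta$ in $A_c$ under $p\mapsto p\lor c$. Since $(B^+)_c=B$, we have $\theta^*\in M^+$ for all $\theta\in M$. Hence $A_c$ is an $M$-algebra for every $M^+$-algebra $A$.

**Lemma 3.3.** *The logic $M^+$ inherits finite axiomatizability, decidability, the fmp and the CIP from $M$.*

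*Proof.* *Axiomatization.* Let $M$ be axiomatized by $\mu$ over the least classical logic. The following formulas, for all boxes, hold in every $B^+$ with $B$ an $M$-algebra:
$$\neg\neg c,\qquad\Box\bot\leftrightarrow c,\qquad p\lor(p\to c),\qquad\mu^*,$$
$$\neg p\lor(c\to p),\qquad\neg p\to\Box\neg p,\qquad(c\to p)\to\Box(c\to p).$$
Let $A$ be an s.i. algebra validating them. By the first line, $c\neq0$ and $A_c$ is an $M$-algebra. By the second line and (A2), every $a\in A$ satisfies $a=0$ or $c\le a$. So $A=(A_c)^+$, and the formulas axiomatize $M^+$.

*Decidability and the fmp.* For a set $Z$ of variables, define $\varphi^Z$, which is either the symbol $0$ or a classical formula:

- $\bot^Z=0$; and $p^Z$ is $0$ if $p\in Z$, and $p$ otherwise.
- $(\alpha\land\beta)^Z$ is $0$ if $\alpha^Z$ or $\beta^Z$ is $0$, and $\alpha^Z\land\beta^Z$ otherwise.
- $(\alpha\lor\beta)^Z$ is the disjunction of those of $\alpha^Z,\beta^Z$ that are not $0$, and is $0$ if both are.
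- $(\alpha\to\beta)^Z$ is $\top$ if $\alpha^Z=0$, is $0$ if $\alpha^Z\ne0=\beta^Z$, and is $\alpha^Z\to\beta^Z$ otherwise.
- $(\Box\alpha)^Z$ is $\bot$ if $\alpha^Z=0$, and $\Box\alpha^Z$ otherwise.

Consider a valuation in $B^+$ that sends exactly the variables in $Z$ to $0$. By induction, $\varphi$ has value $0$ if $\varphi^Z=0$, and otherwise has the value of $\varphi^Z$ in $B$. Hence $\varphi\in M^+$ iff, for every set $Z$ of variables of $\varphi$, we have $\varphi^Z\ne0$ and $\varphi^Z\in M$. This gives decidability and the fmp.

*Interpolation.* Let $\varphi(\bar p,\bar q)\to\psi(\bar p,\bar r)\in M^+$, where $\bar p$ are the shared variables. Call $Z\subseteq\bar p$ *live* if $\varphi^{Z\cup Z'}\ne0$ for some $Z'\subseteq\bar q$. For live $Z$, let $\alpha_Z$ be the disjunction of these non-zero formulas.

By the criterion above, no $\psi^{Z\cup Z''}$ with $Z''\subseteq\bar r$ is $0$, and their conjunction $\beta_Z$ satisfies $\alpha_Z\to\beta_Z\in M$. Let $\theta_Z$ be an interpolant for this implication in $M$. Put
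$$\chi=\bigvee_{Z\text{ live}}\Big(\theta_Z^*\land\bigwedge_{p\in Z}\neg p\land\bigwedge_{p\in\bar p\setminus Z}\neg\neg p\Big).$$
Take a valuation in $B^+$, and let $Z$ be the set of shared variables with value $0$. If $Z$ is live, $\chi$ has the value of $\theta_Z$ in $B$. Otherwise $\varphi=\chi=0$. In both cases $\varphi\le\chi\le\psi$. ∎

### 3.2. Fusion with the Universal Modality

**Lemma 3.4 (Simulation).** *Let $F=M^+[\Lambda]\otimes\Lambda^u$. For classical formulas $\gamma,\varphi$, let*
$$\theta\ =\ \mathsf U(\neg\neg c\land\gamma^*)\to\varphi^*.$$

1. *$\theta\in F$ iff $\gamma\vdash_M\varphi$.*
2. *Suppose that $\varphi$ is true everywhere in each model on a classical frame for $M$ in which $\gamma$ is true everywhere. Then $\theta$ is valid in all frames for $F$.*

*Proof.* Take a valuation in an $F$-algebra $A$, and let $g$ be the value of $\mathsf U(\neg\neg c\land\gamma^*)$. The axioms of $\Lambda^u$ give $g\le\mathsf Ug$ and $g\lor\neg g=1$, so $g=\neg\neg g$. The formula $\neg p\to\Box\neg p$ belongs to both $M^+$ and $T$, hence to $M^+[\Lambda]$. So $g\le\Box g$ for every box of $M$, and $g$ is open.

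In $A'=A/g$ we have $\neg\neg c=\gamma^*=1$. By Lemma 2.5(1), $A'$ is an $M^+$-algebra. So $A'_c$ is an $M$-algebra, in which $\gamma=1$. If also $\varphi=1$ in $A'_c$, then $g\le\varphi^*$ in $A$, that is, $\theta=1$.

(1) If $\gamma\vdash_M\varphi$, the argument above gives $\theta\in F$. Otherwise, take a valuation in an $M$-algebra $B$ with $\gamma=1$ and $\varphi\ne1$. It refutes $\theta$ in the $F$-algebra $(B^+)^u$.

(2) Let $A=\mathrm{Up}(W)$. Then $A'$ is the algebra of the generated subframe $g$. Put $W_0=g\setminus c$. For $x\in W_0$, evaluate $p\lor(p\to c)$ with $p=\{y\mid y>x\}$. This shows that every $y>x$ lies in $c$.

Hence $Y\mapsto Y\cup c$ is an isomorphism from the algebra of the classical frame induced on $W_0$ onto $A'_c$. So this frame is empty or is a frame for $M$. By the hypothesis, $\varphi=1$ in $A'_c$, and therefore $\theta=1$. ∎

### 3.3. Two Classical Logics

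Let $\mathrm{alt}_k(\blacksquare)=\bigvee_{i=0}^k\blacksquare(\bigwedge_{j<i}p_j\to p_i)$. For $\blacksquare=\Box$ or $\blacksquare=\Box\Box$, this formula is canonical, and it says that each point has at most $k$ successors for the corresponding relation. Let $M_1=\mathsf K\oplus\mathrm{alt}_2(\Box)\oplus\mathrm{alt}_3(\Box\Box)$.

**Lemma 3.5 (cf. [18]).** *The logic $M_1$ has the fmp, and $\vdash_{M_1}$ is undecidable.*

*Proof.* By canonicity, $M_1$ and $\vdash_{M_1}$ are determined by the frames for $M_1$. These frames are finitely branching and closed under subframes. Cutting a countermodel at the modal depth of the formula gives the fmp.

Given a finite set of Wang tiles, let $\gamma$ say that each point has exactly one tile and exactly one colour $a\in\mathbb Z_3$. Let it also say that the point has a successor of colour $a+1$ whose tile matches on the right, and a successor of colour $a+2$ whose tile matches above.

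If $\gamma$ holds everywhere on a frame for $M_1$, these two successors $r(x)$ and $u(x)$ are the only ones. The points $rr(x),uu(x),ru(x),ur(x)$ have colours $a+2,a+1,a,a$. There are at most three of them, so $ru(x)=ur(x)$. Thus the tiles at the points $r^iu^j(x)$ tile $\mathbb N^2$.

Conversely, a tiling gives a model of $\gamma$ on the grid $\mathbb N^2$, with colour $i+2j$ at $(i,j)$. So $\gamma\vdash_{M_1}\bot$ iff there is no tiling, which is undecidable [4]. ∎

Let $M_2$ be the classical logic with boxes $\Box,\mathsf X$ given by the Gödel–Löb logic $\mathsf{GL}$ for $\Box$ and the axioms $\mathsf Xp\leftrightarrow\neg\mathsf X\neg p$ and $\mathsf X\Box p\leftrightarrow\Box\mathsf Xp$.

**Lemma 3.6.** *The logic $M_2$ has the fmp. The formulas $\gamma=\Box\mathsf Xp\to p$ and $\varphi=p$ satisfy the hypothesis of Lemma 3.4(2), but $\gamma\nvdash_{M_2}p$.*

*Proof.* In $M_2$, the box $\mathsf X$ commutes with all other connectives. So every formula is equivalent to one built without further uses of $\mathsf X$ from formulas $\mathsf X^ip$, where $i\le d$ for some $d$.

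If the formula is not in $M_2$, then replacing each $\mathsf X^ip$ by a new variable $p_i$ gives a non-theorem of $\mathsf{GL}$. Refute this on a finite $\mathsf{GL}$-frame $W$. Take copies $0,\dots,d$ of $W$, let $\mathsf X$ move $(x,i)$ to $(x,\min(i+1,d))$, and interpret $p$ on copy $i$ as $p_i$. This is a finite countermodel on a frame for $M_2$.

In any frame for $M_2$, the relation $R$ of $\Box$ is conversely well-founded, $\mathsf X$ is given by a function $f$, and $R(f(x))=f[R(x)]$. Let $\gamma$ hold everywhere. We show by induction along $R$ that $p$ holds at $f^k(x)$ for all $k$. Each $R$-successor of $f^k(x)$ is $f^k(y)$ for some $y\in R(x)$, and $p$ holds at $f^{k+1}(y)$ by the induction hypothesis. So $\Box\mathsf Xp$ holds at $f^k(x)$, and hence so does $p$.

Finally, fix $N\ge1$ and consider $\{0,\dots,N\}\times\mathbb N$. Let $(k,i)\,R\,(k',i)$ iff $k'<k$, and let $f(k,i)=(k,i+1)$. This is a frame for $M_2$. Make $p$ false exactly where $k+i\ge N$.

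If $p$ is false at $(k,i)$ with $k\geq1$, then it is false at $(k-1,i+1)$, so $\gamma$ holds at $(k,i)$. Thus $\gamma$ fails only at points $(0,i)$ with $i\ge N$. It follows that $\Box^{\le N-1}\gamma\to p$ fails at $(N,0)$. Since $N$ is arbitrary, (A1) gives $\gamma\nvdash_{M_2}p$. ∎

**Theorem 3.7.** *The logics $M_1^+[\Lambda]$, $M_2^+[\Lambda]$ and $\Lambda^u$ are over $\Lambda$. They inherit finite axiomatizability, decidability, Kripke completeness and the fmp from $\Lambda$. However:*

1. *$M_1^+[\Lambda]\otimes\Lambda^u$ is undecidable;*
2. *$M_2^+[\Lambda]\otimes\Lambda^u$ is Kripke incomplete, and so lacks the fmp.*

*Both fusions are conservative over their components.*

*Proof.* The logics $M_1$ and $M_2$ are finitely axiomatizable and have the fmp. So the first claims follow from (A3) and Lemmas 2.3, 2.5 and 3.3. Claim (1) follows from Lemmas 3.4(1) and 3.5. By Lemmas 3.4 and 3.6, the second fusion has a non-theorem that is valid in all its frames.

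For conservativity, every non-trivial $M_i^+[\Lambda]$-algebra $A$ expands to the algebra $A^u$ of the fusion. Every $\Lambda^u$-algebra expands to one by interpreting the new boxes as the identity. ∎

## 4. Counting in the Shared Order

The logic $M_1$ is already globally undecidable, so one might expect transfer for globally decidable components. We refute this with an example in which one component moves a set of points through time and the other counts them.

We use Minsky machines with states $0,\dots,h$ and counters $j\in\{1,2\}$. Each state $i<h$ has one instruction, of one of two kinds:

- $\mathrm{INC}(j,k)$: increment counter $j$ and go to $k$.
- $\mathrm{DEC}(j,k,l)$: if counter $j$ is zero, go to $k$; otherwise decrement it and go to $l$.

It is undecidable whether a machine started in state $0$ with empty counters reaches $h$ [22]. We use variables $q_i$ for states and $x_j$ for counters, and write $\kappa_j$ for $x_j\leftrightarrow\mathsf Xx_j$.

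### 4.1. The Two Components

**Definition 4.1.** The logic $\mathsf Z$ has boxes $\mathsf X,\mathsf Y$ and is $\mathsf{HT}\oplus(\mathsf{XY}p\leftrightarrow p)\oplus(\mathsf{YX}p\leftrightarrow p)$. The logic $\mathsf{Nom}$ has boxes $\mathsf D,\mathsf N$. Writing $n=\mathsf N\bot$, it extends $\mathsf{HT}$ by
$$\mathsf Np\leftrightarrow n\lor p,\qquad\neg\mathsf Dn,\qquad\mathsf Dp\lor\neg\mathsf Dp,$$
$$\mathsf D(p\lor q)\to\mathsf Dp\lor\mathsf Dq,\qquad\neg p\to\mathsf D\neg p,\qquad(n\lor p)\leftrightarrow(n\lor\mathsf Dp).$$

In a $\mathsf Z$-algebra, $\mathsf X$ and $\mathsf Y$ are monotone and mutually inverse, so they are Heyting automorphisms. The intended meaning of $\mathsf{Nom}$ is that each component of the order has one designated point. The constant $n$ fails only there, and $\mathsf Dp$ says that $p$ holds there.

We have $e_1:=\neg\mathsf U\bot\in\mathsf Z^u$ and $e_2:=\neg\mathsf D\bot\in\mathsf{Nom}$. We pad both logics using the first case of Definition 2.4.

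**Lemma 4.2.** *The logics $\mathsf Z^u$ and $\mathsf{Nom}$ are globally decidable.*

*Proof.* Let $a\ne1$ in a $\mathsf Z$-algebra $A$. Choose a Heyting homomorphism $\eta:A\to\mathbf 3$ with $\eta(a)\ne1$. Then $b\mapsto(\eta(\mathsf X^tb))_{t\in\mathbb Z}$ is a homomorphism into $\mathbf 3^{\mathbb Z}$, where $\mathsf X$ and $\mathsf Y$ are the shifts. So $\vdash_{\mathsf Z}$ is determined by $\mathbf 3^{\mathbb Z}$.

A valuation of finitely many variables in $\mathbf 3^{\mathbb Z}$ is a bi-infinite word over a finite alphabet. The values of $\gamma$ and $\varphi$ at a position depend only on a window of computable length around it. Form the finite graph of windows with $\gamma=1$, with an edge from each window to its possible next windows. Then $\gamma\nvdash_{\mathsf Z}\varphi$ iff some bi-infinite path in this graph passes through a window with $\varphi\ne1$. This is decidable, and Lemma 2.3 handles $\mathsf Z^u$.

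In a $\mathsf{Nom}$-algebra every negation is open, and $\mathsf Da=\neg\neg\mathsf Da$. So $\mathsf Da\in\{0,1\}$ in s.i. algebras, by (A2). There, a subalgebra generated by $k$ elements is generated as a Heyting algebra by these elements and $n$. It therefore has at most $3^{3^{k+1}}$ elements. Since $\mathsf{Nom}$ is finitely axiomatized, a finite search decides $\vdash_{\mathsf{Nom}}$. ∎

For a maximal filter $\mathfrak m$ of a $\mathsf{Nom}$-algebra, let $C(\mathfrak m)$ be the set of prime filters contained in $\mathfrak m$. If $a\lor\neg a=1$, then whichever of $a,\neg a$ belongs to $\mathfrak m$ belongs to every $P\in C(\mathfrak m)$. Put
$$\mathrm{inc}(a,b)=\mathsf Da\land(b\leftrightarrow a\land n).$$

**Lemma 4.3 (Counting).** *Suppose $\mathrm{inc}(a,b)$ belongs to every filter in $C(\mathfrak m)$. Then the filters in $C(\mathfrak m)$ that omit $b$ are those that omit $a$, together with exactly one more.*

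*Proof.* Let $P_0=\{d\mid\mathsf Dd\in\mathfrak m\}$. Since $\mathsf D$ preserves $\land,\lor,1$ and $\mathsf Dn=0$, this is a prime filter omitting $n$. If $d\notin\mathfrak m$, then $\neg d\in\mathfrak m$, so $\mathsf D\neg d\in\mathfrak m$ and $d\notin P_0$. Hence $P_0\in C(\mathfrak m)$.

If $P\in C(\mathfrak m)$ omits $n$, the last axiom gives
$$d\in P\iff\mathsf Dd\in P\iff\mathsf Dd\in\mathfrak m.$$
So $P_0$ is the only filter in $C(\mathfrak m)$ that omits $n$.

Now $\mathsf Da\in\mathfrak m$, so $a\in P_0$. A filter in $C(\mathfrak m)$ omits $b$ iff it omits $a$ or $n$, and the claim follows. ∎

### 4.2. The Reduction

**Theorem 4.4.** *The logics $\mathsf Z^u[\Lambda]$ and $\mathsf{Nom}[\Lambda]$ are over $\Lambda$. They are globally decidable if $\Lambda$ is decidable, and finitely axiomatizable if $\Lambda$ is. Their fusion is undecidable.*

*Proof.* The claims about the components follow from Lemmas 2.5 and 4.2.

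Given a machine, take a further variable $s$. Let $\gamma$ be the conjunction of $\neg q_h$, of $\neg\neg s\to q_0\land x_1\land x_2$, and of the following formulas. For $\mathrm{INC}(j,k)$ at state $i$, take
$$q_i\to\mathsf Xq_k\land\mathrm{inc}(x_j,\mathsf Xx_j)\land\kappa_{3-j}.$$
For $\mathrm{DEC}(j,k,l)$ at state $i$, take
$$q_i\land\mathsf Dx_j\to x_j\land\mathsf Xq_k\land\kappa_1\land\kappa_2,\qquad q_i\land\neg\mathsf Dx_j\to\mathsf Xq_l\land\mathrm{inc}(\mathsf Xx_j,x_j)\land\kappa_{3-j}.$$
We show that
$$\theta\ =\ e_1\land\mathsf U(e_2\land\gamma)\to\neg s$$
belongs to the fusion iff the machine halts.

*Suppose the machine halts.* Take a valuation in an algebra $A$ of the fusion, and let $g$ be the value of $e_1\land\mathsf U(e_2\land\gamma)$. Then $g\lor\neg g=1$, $g\le e_2\land\gamma$, and $g\le\Box g$ for $\Box\in\{\mathsf X,\mathsf Y,\mathsf U\}$. Indeed, the corresponding formulas hold in $\mathsf Z^u$, and they hold in $T$ because there $e_1=0$.

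Likewise, $\mathsf{Nom}[\Lambda]$ contains $\neg p\to\mathsf D\neg p$ and $p\to\mathsf Np$. Since $g=\neg\neg g$, the element $g$ is open. By Lemma 2.5(1), $A/g$ is a $\mathsf Z^u\otimes\mathsf{Nom}$-algebra with $\gamma=1$. It suffices to show that $s=0$ in $A/g$.

If not, choose a maximal filter $\mathfrak m_0\ni s$ of $A/g$. Put $\mathfrak m_{t+1}=\mathsf X^{-1}[\mathfrak m_t]$ and $C_t=C(\mathfrak m_t)$. Since $\mathsf X$ is a Heyting automorphism, $P\mapsto\mathsf X^{-1}[P]$ is a bijection $C_t\to C_{t+1}$. So the number of filters in $C_t$ omitting $\mathsf Xa$ equals the number in $C_{t+1}$ omitting $a$.

We claim that if the configuration at time $t$ is $(i,c_1,c_2)$, then all filters in $C_t$ contain $q_i$, and exactly $c_j$ of them omit $x_j$.

For $t=0$, all filters in $C_0$ contain $\neg\neg s$, since $\neg s\lor\neg\neg s=1$. The claim then follows from $\gamma=1$. For the inductive step, a conjunct $\kappa_j$ keeps the count for $x_j$ fixed, and an increment is handled by Lemma 4.3. For $\mathrm{DEC}(j,k,l)$ there are two cases.

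- All filters in $C_t$ contain $\mathsf Dx_j$. Then they all contain $x_j$, so $c_j=0$. The machine goes to $k$ with unchanged counters, and the formula gives the same.
- All filters in $C_t$ contain $\neg\mathsf Dx_j$. By Lemma 4.3, $c_j>0$ and exactly $c_j-1$ of them omit $\mathsf Xx_j$. The machine decrements and goes to $l$, and the formula gives the same.

This proves the claim. At the halting time $t$ it gives $q_h\in\mathfrak m_t$, contradicting $q_h=0$.

*Suppose the machine does not halt.* Let $c_j(t)$ be the value of counter $j$ at time $t\ge0$. Let $r_t=c_j(t)$ if step $t$ increments counter $j$, and let $r_t=c_j(t)-1$ if it decrements counter $j$. Let $r_t=0$ for all other $t\in\mathbb Z$.

Take the Heyting algebra $(\mathcal P(\mathbb N)^+)^{\mathbb Z}$, with $\mathsf X,\mathsf Y$ the shifts and $\mathsf U$ as in Definition 2.2. At coordinate $t$, put $n=\mathbb N\setminus\{r_t\}$ and $\mathsf Na=n\lor a$. Put $\mathsf Da=1$ if $a$ is a set containing $r_t$, and $\mathsf Da=0$ otherwise. This is a $\mathsf Z^u\otimes\mathsf{Nom}$-algebra, and hence an algebra of the fusion.

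For $t<0$, give all variables the value $0$. For $t\ge0$, put $x_j(t)=\mathbb N\setminus\{0,\dots,c_j(t)-1\}$. Let $q_i(t)$ be $1$ if the state at time $t$ is $i$, and $0$ otherwise. Let $s(t)$ be $1$ for $t=0$, and $0$ otherwise. By the choice of $r_t$, every conjunct of $\gamma$ has value $1$. Since $s\ne0$, the formula $\theta$ is refuted. ∎

**Remark 4.5 (Diamonds).** In a Fischer Servi logic [12], each box has a diamond that preserves finite joins, with
$$\Box(p\to q)\to(\Diamond p\to\Diamond q),\qquad(\Diamond p\to\Box q)\to\Box(p\to q).$$
Theorem 4.4 holds for such logics too, because its components are definitionally equivalent to Fischer Servi logics.

Pair $\mathsf X,\mathsf Y,\mathsf U,\mathsf D$ with the diamonds $e_1\land\mathsf Xp$, $e_1\land\mathsf Yp$, $\neg\mathsf U\neg p$ and $e_2\land\neg\neg p$. Replace $\mathsf N$ by the pair $\Box p=n\to p$ and $\Diamond p=n\land p$, from which $\mathsf Np=\Diamond\top\lor p$ is recovered. This last pair satisfies the axioms in every Heyting algebra.

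The other pairs can be checked in s.i. algebras, where $e_i\in\{0,1\}$. If $e_i=0$, they are the constant pair $(\top,\bot)$. If $e_i=1$, then $\mathsf X$ and $\mathsf Y$ are automorphisms equal to their diamonds. For $\mathsf U$ and $\mathsf D$ we then have $\Diamond0=0$, while $\Diamond a=1$ and $\Box\neg a=0$ for $a\ne0$. In each case the axioms follow.

### 4.3. An Example from the Literature

Let $\mathsf{LC}=\mathsf{IPC}\oplus(p\to q)\lor(q\to p)$. We consider two logics over $\mathsf{LC}$.

The first, $\mathsf{GTL}$, is the logic of the algebra $[0,1]^{\mathbb Z}$ with the shifts $\mathsf X,\mathsf Y$ and the box $(\mathsf Ga)(t)=\inf_{t'\ge t}a(t')$. It is a fragment of Gödel temporal logic, whose validity problem is PSpace-complete [1].

The second, $\mathsf{KM}_{lin}$, is the logic of linear, conversely well-founded orders, with a box $\mathsf S$ for the strict order. Its validity problem is coNP-complete [9]. It contains
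$$p\to\mathsf Sp,\qquad(\mathsf Sp\to p)\to p,\qquad\mathsf Sp\to q\lor(q\to p).$$
These formulas make $\mathsf Sa$ the least $b\ge a$ with $(b\to a)\le a$ (cf. [7]). So $\mathsf S$ commutes with every Heyting automorphism. In a chain, $\mathsf Sa$ is the immediate successor of $a$ whenever $a\ne1$.

**Theorem 4.6.** *The fusion $\mathsf{GTL}\otimes\mathsf{KM}_{lin}$ is undecidable.*

*Proof.* Given a machine, let $\delta$ be the conjunction of $\neg q_h$, $z\leftrightarrow\mathsf Xz$, $x_1\lor x_2\to z$ and the following formulas. For $\mathrm{INC}(j,k)$ at state $i$, take
$$q_i\to\mathsf Xq_k\land(\mathsf Xx_j\leftrightarrow\mathsf Sx_j)\land\kappa_{3-j}.$$
For $\mathrm{DEC}(j,k,l)$ at state $i$, take
$$q_i\land\neg x_j\to\mathsf Xq_k\land\kappa_1\land\kappa_2,\qquad q_i\land\neg\neg x_j\to\mathsf Xq_l\land(x_j\leftrightarrow\mathsf{SX}x_j)\land\kappa_{3-j}.$$
We show that $\theta=\mathsf G\delta\land q_0\land\neg x_1\land\neg x_2\to z$ is in the fusion iff the machine halts.

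Suppose $\theta\ne1$ in an algebra $A$ of the fusion. Choose a prime filter $P$ that contains the antecedent and omits $z$. The Heyting quotient $A/P$ is a chain, and $\mathsf S$ descends to it because $P$ is closed under $\mathsf S$.

Let $a[t]$ be the class of $\mathsf X^ta$. Since $\mathsf X$ is a Heyting automorphism, $a\mapsto a[t]$ preserves the Heyting operations and $\mathsf S$. From $\mathsf G\delta\le\mathsf X^t\delta$ we get $\delta[t]=1$ for all $t\ge0$. In particular, $x_j[t]\le z[t]=z[0]<1$.

By induction, if the configuration at time $t$ is $(i,c_1,c_2)$, then $q_i[t]=1$ and $x_j[t]=\mathsf S^{c_j}0$. Only a proper decrement needs an argument. There $x_j[t]\ne0$, so $\mathsf S(x_j[t+1])=\mathsf S(\mathsf S^{c_j-1}0)$. Both arguments are below $1$ and have the same immediate successor, so they are equal. Since $q_h[t]=0$ for all $t\geq0$, the machine does not halt.

Conversely, suppose it does not halt. Embed the chain $\omega+2$ in $[0,1]$, preserving the endpoints. As the chain is well-ordered, $(\omega+2)^{\mathbb Z}$ is a subalgebra of $[0,1]^{\mathbb Z}$. With $\mathsf S$ the pointwise successor, fixing the top, it is also a $\mathsf{KM}_{lin}$-algebra.

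Put $z=\omega$ everywhere. For $t\ge0$, put $x_j(t)=c_j(t)$, and let $q_i(t)$ be the top element if the state at time $t$ is $i$, and $0$ otherwise. At time $0$, the antecedent of $\theta$ has the top value and $z$ does not. ∎

## 5. Interpolation and Consistency

In the last two examples, one component restricts the shape of the order in a way that the other cannot accommodate.

### 5.1. Interpolation

The argument follows the familiar pattern in which a bound on cluster size blocks amalgamation [14]. Here the bound and the structures to be amalgamated come from different components.

Let $B_4=\{m,a,b,1\}$ be the four-element Boolean algebra and let $V=B_4^+$. Let $\sigma$ be the automorphism of $V$ that exchanges $a$ and $b$. Let $\mathsf Q$ be the logic of $V$ with the boxes $\mathsf Nx=m\lor x$ and $\mathsf U$ as in Definition 2.2. It contains $\mathsf{HT}$ and $\neg\neg\mathsf N\bot$, so we can pad it using the second case of Definition 2.4.

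**Lemma 5.1.** *The logic $\mathsf Q$ has the CIP.*

*Proof.* We use Pixley's theorem [23]. If the ternary discriminator is a term operation of a finite algebra, then so is every operation that preserves all subalgebras and all isomorphisms between them.

In $(V,\mathsf N,\mathsf U)$, the discriminator is $(\mathsf U(x\leftrightarrow y)\land z)\lor(\neg\mathsf U(x\leftrightarrow y)\land x)$. The subalgebras are $V$ and the set $\{0,m,1\}$ of fixed points of $\sigma$. The isomorphisms between them are the identities and $\sigma$. So every operation that commutes with $\sigma$ is a term operation. This includes nullary ones, since $0,m,1$ are values of variable-free formulas.

Let $\varphi(\bar p,\bar q)\to\psi(\bar p,\bar r)\in\mathsf Q$. The operation $\bar p\mapsto\bigvee_{\bar q}\varphi(\bar p,\bar q)$ on $V$ commutes with $\sigma$ and lies between $\varphi$ and $\psi$. A term defining it is an interpolant. ∎

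**Theorem 5.2.** *If $\Lambda$ has the CIP, then $\mathsf Q[\Lambda]$ and $\mathsf K^+[\Lambda]$ have the CIP, but their fusion does not.*

*Proof.* The classical logic $\mathsf K$ has the CIP [14], so the first claim follows from Lemmas 2.5, 3.3 and 5.1.

By Lemma 2.5(1), $E=\mathsf Q\otimes\mathsf K^+$ is obtained from the padded fusion by adding the variable-free axiom $e=e_{\mathsf Q}\land e_{\mathsf K^+}$. Thus $\varphi\to\psi\in E$ iff $\Box^{\le k}e\land\varphi\to\psi$ is in the padded fusion for some $k$. If the padded fusion had the CIP, then so would $E$. We show that $E$ lacks it.

Write $p'=p\to\mathsf N\bot$ and $\mathrm{two}(p)=\neg\mathsf Up\land\neg\mathsf Up'$. In $V$, the value of $\mathrm{two}(p)$ is $1$ if $p\in\{a,b\}$, and $0$ otherwise. So $\mathsf Q$ contains
$$\mathrm{two}(p)\land\mathrm{two}(q)\to\mathsf U(q\leftrightarrow p)\lor\mathsf U(q\leftrightarrow p'),\qquad\mathrm{two}(q)\to\neg\mathsf U(q\leftrightarrow q').\tag{$\dagger$}$$
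With $\Box$ the box of $\mathsf K^+$, put
$$\varphi=\mathrm{two}(p)\land\mathsf U(\Box p\leftrightarrow p)\land\mathsf U(\Box p'\leftrightarrow p'),\qquad\psi=\mathrm{two}(q)\land\mathsf U(\Box q\leftrightarrow q').$$

In an $E$-algebra, $\mathsf Ux$ and $\neg\mathsf Ux$ have join $1$. They are open, using $\neg p\to\Box\neg p\in\mathsf K^+$. So in an s.i. $E$-algebra, $\mathsf Ux$ is $1$ for $x=1$ and $0$ otherwise.

If $\varphi\land\psi\ne0$ in such an algebra, then all conjuncts equal $1$. By $(\dagger)$, $q\in\{p,p'\}$ and $q\ne q'$. Then $\varphi$ gives $\Box q=q$ and $\psi$ gives $\Box q=q'$, a contradiction. Hence $\varphi\to\neg\psi\in E$.

An interpolant $\chi$ would be variable-free. Expand $(V,\mathsf N,\mathsf U)$ to $E$-algebras $V_1$ and $V_2$ by lifting, respectively, the identity and $\sigma$ as boxes on $B_4$. They have the common subalgebra $\{0,m,1\}$, so $\chi$ has the same value in both. But $\varphi(a)=1$ in $V_1$ forces $\chi=1$, while $\psi(a)=1$ in $V_2$ forces $\chi=0$. ∎

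### 5.2. Consistency

**Theorem 5.3.** *There are two logics over $\Lambda$ whose fusion is inconsistent.*

*Proof.* Let $L_i$ extend a copy of $\Lambda^u$, with box $\mathsf U_i$, by a box $\mathsf N_i$ and the axiom $\mathsf N_ip\leftrightarrow d_i\lor p$, where $d_i=\mathsf N_i\bot$. The further axioms are
$$L_1:\qquad d_1\lor\neg d_1,\qquad d_1\to p\lor\neg p,\qquad\neg\mathsf U_1\neg d_1;$$
$$L_2:\qquad\neg\neg d_2,\qquad\neg\mathsf U_2d_2,\qquad p\land\mathsf U_2(p\lor\neg p)\to\mathsf U_2p.$$
For every $\Lambda$-algebra $A$, the algebra $(A\times\mathbf 2)^u$ with $d_1=(0,1)$ validates $L_1$. So $L_1$ is over $\Lambda$.

Let $A$ be an s.i. $\Lambda$-algebra other than $\mathbf 2$, and let $d_2$ be its second largest element. Then $\neg d_2=0$, and $0,1$ are the only complemented elements of $A$. So $A^u$ with this $d_2$ validates $L_2$. These algebras $A$ determine $\Lambda$, because $\mathbf 3$ is among them and has $\mathbf 2$ as a subalgebra. So $L_2$ is over $\Lambda$.

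In an algebra of the fusion, $d_1\lor\neg d_1=1$ gives $d_1\le\mathsf U_2d_1$. Also $d_1\le d_2\lor\neg d_2=d_2$. Hence $d_1\le\mathsf U_2d_2=0$, and so $\mathsf U_1\neg d_1=1$. The last axiom of $L_1$ now gives $0=1$. ∎

## 6. The Characterization Theorem

We now assemble the examples, and then give one case in which transfer survives.

**Theorem 6.1 (Characterization).** *Let $\mathcal P$ be one of consistency, Kripke completeness, the fmp, decidability, global decidability and the CIP. Let $\Lambda$ be a consistent superintuitionistic logic with $\mathcal P$. Then $\mathcal P$ transfers over $\Lambda$ if and only if $\Lambda=\mathsf{CPC}$.*

*Proof.* Logics over $\mathsf{CPC}$ are the consistent classical normal modal logics, and their frames are discretely ordered. For them, consistency transfers by [24], and Kripke completeness and the fmp transfer by [11, 21]. Decidability, global decidability and the CIP transfer by [26] (see also [13, Chapter 4]).

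Let $\Lambda\ne\mathsf{CPC}$. Theorem 5.3 refutes the transfer of consistency. Theorem 3.7 refutes that of Kripke completeness, the fmp and decidability. Theorem 4.4 refutes that of global decidability, and Theorem 5.2 refutes that of the CIP. ∎

**Corollary 6.2.** *None of the six properties transfers over $\mathsf{IPC}$. Moreover, $M_1^+[\mathsf{IPC}]$ and $\mathsf{IPC}^u$ are unimodal, finitely axiomatizable, decidable logics over $\mathsf{IPC}$ with the fmp, and their fusion is undecidable and lacks the fmp.*

*Proof.* The logic $\mathsf{IPC}$ has all six properties [8], so Theorems 6.1 and 3.7 apply. The fusion is finitely axiomatizable and undecidable, so it lacks the fmp by (A3). ∎

For decidability, the component $\Lambda^u$ in Theorem 3.7 cannot be replaced by the least logic $\mathsf K_\Lambda$ that contains $\Lambda$ and has one box $\blacksquare$. The proof adapts the method of surrogate variables from [21, 26].

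**Proposition 6.3.** *If $L$ is a decidable logic over a superintuitionistic logic $\Lambda$, then $F=L\otimes\mathsf K_\Lambda$ is decidable.*

*Proof.* We use recursion on the nesting depth of $\blacksquare$. Let $\blacksquare\psi_1,\dots,\blacksquare\psi_k$ be all $\blacksquare$-subformulas of $\varphi$, and let $q_1,\dots,q_k$ be new variables. For $I\subseteq\{1,\dots,k\}$, write $\psi_I=\bigwedge_{i\in I}\psi_i$ and $q_I=\bigwedge_{i\in I}q_i$. Put
$$s_j=\bigvee\{q_I\mid\psi_I\to\psi_j\in F\}.$$
The implications involved have smaller depth, so $s_j$ can be computed. For a subformula $\chi$, obtain $\chi^\circ$ by replacing each maximal $\blacksquare$-subformula $\blacksquare\psi_j$ by $s_j$. It suffices to show that $\varphi\in F$ iff $\varphi^\circ\in L$.

Substituting $\blacksquare\psi_i$ for each $q_i$ makes $s_j$ equivalent to $\blacksquare\psi_j$ in $F$. So $\varphi^\circ\in L$ implies $\varphi\in F$.

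Conversely, let $v$ be a valuation in an $L$-algebra $A$, and let $B$ be the Lindenbaum algebra of $F$. On the $L$-algebra $A\times B$, define
$$\blacksquare(x,y)=\Big(\bigvee\{v(q_I)\mid[\psi_I]\le y\},\ \blacksquare y\Big).$$
This operation is monotone, and it preserves $1$ because $I=\emptyset$ is allowed. It preserves $\land$ by distributivity, since $q_I\land q_J$ is equivalent to $q_{I\cup J}$. So $A\times B$ is an $F$-algebra.

Under $p\mapsto(v(p),[p])$, each subformula $\chi$ of $\varphi$ has the value $(v(\chi^\circ),[\chi])$, by induction on $\chi$. Hence $\varphi\in F$ implies $v(\varphi^\circ)=1$. ∎

## 7. Concluding Remarks

Each of the six transfer theorems singles out classical logic among the superintuitionistic logics that have the property in question. The obstruction is already present in the three-valued logic $\mathsf{HT}$. Local finiteness of the shared theory is therefore not enough for transfer, and general combination theorems need further hypotheses, as in [2, 15].

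Three questions remain. First, our examples for Kripke completeness, global decidability, interpolation and consistency use more than one box in some component. We have not determined the bases over which these properties transfer for unimodal components.

Second, Proposition 6.3 and Theorem 3.7 give opposite answers for the minimal box and the universal box. It would be useful to know which logics can be fused with every decidable logic without losing decidability. The intuitionistic versions of $\mathsf{K4}$ and $\mathsf{S4}$ are the first cases to examine.

Third, the examples of Sections 3 and 5 tie the boxes to the order by axioms such as $\neg p\to\Box\neg p$, and Theorem 4.4 depends on counting points. A condition that excludes both mechanisms, perhaps related to the homogeneous models of [19], might give a general transfer theorem for intuitionistic modal logics.
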